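\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\ed}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The boundary energy problem for quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the term of order one in the ground state energy of a translation
invariant quantum spin chain of finite range, assuming neither a gap nor
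integrability. We prove that it is asymptotically almost periodic in the
length, with frequencies generated by the long-range order of the ground
states. Hence the boundary energy exists for every chain without such order.
If the interaction is switched off slowly near the ends, as in the sine-square
deformation, the term always converges, and the limit is zero when there is
only one invariant ground state. The proofs use convex duality to glue quantum
states at a small cost in energy. We apply the results to antiferromagnetic
XXZ chains of any spin.
\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the behavior, as $N\to\infty$, of the ground state energy
\begin{equation}\tag{E$_N$}
E_N:=\lambda\Big(K+\sum_{x=0}^{N-1}h_x+\tau_NK'\Big)
\end{equation}
of an open quantum spin chain. Here $\lambda(\cdot)$ is the bottom of the
spectrum, $\tau_x$ is the translation by $x$ sites, $h_x=\tau_xh$, and the
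energy density $h$ and the boundary terms $K,K'$ are arbitrary self-adjoint
local observables. Let $e$ be the minimum of $\omega(h)$ over the translation
invariant states $\omega$, and let $\G$ be the set of minimizers, the
\emph{invariant ground states}. It is elementary that $E_N=Ne+O(1)$. The limit
of $E_N-Ne$, if there is one, is called the \emph{boundary energy}.

The limit can fail to exist because of antiferromagnetic order. We call
$\theta\in\R/2\pi\Z$ an \emph{ordering wave number} if, for some $\omega\in\G$
and some local observable $a$,
\[
\limsup_{n\to\infty}\omega(a_{\theta,n}^*a_{\theta,n})>0,
\qquad\text{where}\quad
a_{\theta,n}:=\frac1n\sum_{x=0}^{n-1}\mathrm e^{i\theta x}\tau_xa .
\]
We show that such order is the only obstruction.

\begin{main}\label{main1}
For all $h,K,K'$ as above, the following statements hold.
\begin{itemize}
\item[(i)] There is a Bohr almost periodic function $b:\Z\to\R$ such that
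\[
E_N=Ne+b(N)+o(1).
\]
The frequencies of $b$ lie in the group generated by the ordering wave numbers.
In particular, the boundary energy exists if $0$ is the only ordering wave
number.
\item[(ii)] The edge energies
\begin{align*}
\ed(K)&:=\lim_{\gamma\to1^-}\Big[\lambda\Big(K+\sum_{x\ge0}\gamma^xh_x\Big)
 -\frac e{1-\gamma}\Big],\\
\ed'(K')&:=\lim_{\gamma\to1^-}\Big[\lambda\Big(K'+\sum_{x<0}\gamma^{-x-1}h_x\Big)
 -\frac e{1-\gamma}\Big]
\end{align*}
exist. If $\G$ is a singleton, then $\inf b=\ed(K)+\ed'(K')$.
\item[(iii)] There is $\kappa\ge0$, depending only on $h$, such that
\[
\lambda\Big(\sum_xf(x/N)h_x\Big)=e\sum_xf(x/N)-\kappa+o(1)
\]
for every absolutely continuous, unimodal and compactly supported
$f:\R\to[0,1]$ with $\max f=1$. If $\G$ is a singleton, then $\kappa=0$.
\end{itemize}
\end{main}

Section \ref{sec.asy} contains the proof, together with variational formulas
for $\ed$, $\ed'$ and $\kappa$. If the infinite chain has a unique ground
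state, gapped or not, the theorem gives
$E_N=Ne+\ed(K)+\ed'(K')+o(1)$ and $\kappa=0$. For the standard antiferromagnets
no information on the ground states is needed.

\begin{main}\label{main2}
Let $h=S^1_0S^1_1+S^2_0S^2_1+\Delta S^3_0S^3_1$, with any spin and any
$\Delta\ge0$. For all $K,K'$, the sequence $E_N-Ne$ converges along the even
integers and along the odd integers. Moreover $\kappa=0$, and
\[
\lambda\Big(\sum_{x=1}^{N-1}\sin^2(\pi x/N)\,h_x\Big)
=e\sum_{x=1}^{N-1}\sin^2(\pi x/N)+O(1/N).
\]
\end{main}

The existence of the boundary energy is taken for granted in finite-size
scaling \cite{Af,BCN}, where one reads the central charge from the next term.
For integrable chains it has been computed by the Bethe ansatz, see for
instance \cite{ABBBQ,LCYSW}. The second of these works uses, as a physical
principle, that the two ends decouple when the bulk has no long-range order.
Items (i) and (ii) prove this principle. Rigorous results have been available
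for classical ferromagnets \cite{FC}, for classical chains of atoms
\cite{JKST}, and for quantum chains at positive temperature, through Araki's
transfer operator \cite{Ar}. For classical chains with finitely many states,
$E_N-Ne$ is eventually periodic by max-plus spectral theory \cite{BCOQ}. We know
of no earlier result for general quantum chains at zero temperature.

Item (iii) concerns the smooth boundary conditions of Veki\'c and White
\cite{VW} and the sine-square deformation of Gendiar, Krcmar and Nishino
\cite{GKN}, which corresponds to $f(s)=\sin^2(\pi s)$ on $[0,1]$. The
expectation that this deformation suppresses boundary effects also in
interacting chains is stated as a conjecture in \cite[Section III]{GDLN}. There
the boundary term of the energy is found numerically to disappear, leaving a
correction of order $N^{-2}$ per bond. Katsura \cite{Ka} gave an exact treatment
of the XY and critical Ising chains and of a class of conformal field theories,
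and described the success of the method for the XXZ chain as a puzzle. Theorem
\ref{main1} shows that the boundary term disappears unless a domain wall between
two different invariant ground states has negative energy, which can happen
(Remark \ref{rem.ex}). Theorem \ref{main2} proves the observed rate for the XXZ
antiferromagnet. Our results concern energies only. We do not address the near
coincidence of the deformed and periodic wave functions reported in \cite{HN}.

Item (ii) is a quantum counterpart of the convergence theorem of \cite{DFIZ} for
the vanishing discount problem, with $\G$ in the place of the Mather measures.
In the classical theory, two minimizers that pass close to each other can be cut
and pasted. For quantum states this is obstructed by the monogamy of
entanglement: states that agree on an overlap need not have a common extension.
We show that they can still be joined at a small cost in energy if the overlap
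is long. We first prove an inequality between ground state energies, using the
polynomial method of Arad, Kitaev, Landau and Vazirani \cite{AKLV} and the
recovery theorem of Fawzi and Renner \cite{FR}. (For the use of recovery maps to
join marginals, see also \cite{Ki}.) The glued state is then obtained by convex
duality, a device used in \cite{IMT,DI} to construct Mather measures without
following minimizing curves.

Section \ref{sec.pre} fixes the notation. The energy inequality is proved in
Section \ref{sec.wire} and dualized in Section \ref{sec.dual}. Theorems
\ref{main1} and \ref{main2} are proved in Sections \ref{sec.asy} and
\ref{sec.app}, respectively. Two lemmas on vectors of low energy are deferred to
an appendix.

\section{Preliminaries}\label{sec.pre}

\subsection{Notation}
Each site of $\Z$ carries the space $\C^d$. We write $\A$ for the quasi-local
algebra and $\A_I$ for the subalgebra of a set of sites $I$, so that
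$\tau_x\A_I=\A_{I+x}$. We fix $r\ge1$ with $h\in\A_{[0,r]}$. For self-adjoint
$X$, the number $\lambda(X)$ is the minimum of $\rho(X)$ over all states $\rho$.
For a functional $\rho$ we put $\rho^x:=\rho\circ\tau_x$. Convergence of states
is weak$^*$ convergence. For integers $m<n$ and a summable sequence $w$, let
\[
H_{m,n}:=\sum_{m\le x<n}h_x,\qquad H[w]:=\sum_xw_xh_x,\qquad
\Var(w):=\sum_x|w_{x+1}-w_x|.
\]

We subtract $e$ from $h$ and multiply $h,K,K'$ by a common positive constant.
Thus, unless stated otherwise, we assume
\begin{itemize}
\item[\bf(N)] $e=0$ and $\|h\|\le1/r$.
\end{itemize}

\begin{lemma}
For $m<n$ and for every summable $w\ge0$,
\begin{equation}\label{basic}
-1\le\lambda(H_{m,n})\le0,\qquad -\tfrac12\Var(w)\le\lambda(H[w])\le0 .
\end{equation}
In particular, $|E_N|\le1+\|K\|+\|K'\|$.
\end{lemma}

\begin{proof}
For the upper bounds, test with an element of $\G$. Next, tile $\Z$ with copies
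of a ground vector of $H_{0,n}$, which occupies $n+r$ sites, and average over
translations. Since $e=0$, we get $0\le\lambda(H_{0,n})+r\|h\|$. Finally,
$\{w>t\}$ is a union of $k(t)$ intervals, with
$\int_0^\infty k(t)\,dt=\frac12\Var(w)$. Apply the first bound to each interval
and integrate in $t$.
\end{proof}

\subsection{Quoted results}
Entropies are taken with natural logarithms, and $\|\cdot\|_1$ is the trace norm.
We use the following facts.
\begin{itemize}
\item[\bf(FR)] For a state $\varrho$ on a finite-dimensional space
$U\otimes Z\otimes V$, there is a channel $\Lambda$ from $Z$ to $U\otimes Z$ with
\[
\|\varrho-(\Lambda\otimes\mathrm{id})(\varrho_{ZV})\|_1\le2\sqrt{I(U:V|Z)_\varrho},
\]
where $I$ is the conditional mutual information \cite{FR}.
\item[\bf(AP)] If the translates $(c_{k+m})_{m\ge0}$, $k\ge0$, of a bounded
sequence $c$ form a totally bounded subset of $\ell^\infty$, then $c$ is the sum
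of a Bohr almost periodic sequence and a sequence tending to zero \cite{Fr}.
\end{itemize}

\section{Finite chains with arbitrary ends}\label{sec.wire}

\begin{definition}
A \emph{wire} of length $n$ and width $q$ is an operator
\[
H=X+g_0+\dots+g_n+Y\qquad\text{on}\quad A\otimes B_1\otimes\dots\otimes B_n\otimes C,
\]
where all spaces are finite-dimensional, $\dim B_j=q$, and all terms are
self-adjoint. The terms $X$ and $Y$ act on $A$ and $C$. The term $g_j$ acts on
$B_j\otimes B_{j+1}$, with $B_0:=A$ and $B_{n+1}:=C$, and $\|g_j\|\le1$. We put
$B:=B_1\otimes\dots\otimes B_n$.
\end{definition}

No bound is imposed on $\dim A$, $\dim C$, $\|X\|$ or $\|Y\|$. This uniformity
is what makes the duality argument of the next section possible.

\begin{proposition}\label{prop.wire}
Given $\eps>0$ and $q$, for every sufficiently large $n$ there is $\delta>0$
with the following property. If $H$ is a wire of length $n$ and width $q$, and
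$\rho,\rho'$ are states on $A\otimes B$ and $B\otimes C$ with
$\|\rho_B-\rho'_B\|_1\le\delta$, then
\[
\lambda(H)\le\mathcal E(\rho,\rho')+\eps,\qquad
\mathcal E(\rho,\rho'):=\rho(X+g_0+\dots+g_{n-1})+\rho'(g_n+Y).
\]
\end{proposition}

\begin{proof}
Let $\eps<1$. We prove the inequality with $5\eps$ in place of $\eps$. In the
first two steps we assume that $\rho_B=\rho'_B$.

\emph{Step 1: lowering the entanglement.} Take a large space $P$ that factors
both as $A\otimes\hat A$ and as $C\otimes\hat C$, and purify $\rho$ and $\rho'$
in $P\otimes B$. Two purifications of $\rho_B$ differ by a unitary of $P$. After
changing the second factorization by this unitary, we have a single vector
$\psi$ that purifies both states. Let $X,g_0$ act on $P\otimes B$ through the
first factorization and $Y,g_n$ through the second, and let $H^\natural$ be the
sum of all the terms of $H$, acting in this way. Every unit vector
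$\varphi\in P\otimes B$ induces states $\varrho$ on $A\otimes B$ and $\varrho'$
on $B\otimes C$ with
\[
\varrho_B=\varrho'_B,\qquad
\mathcal E(\varrho,\varrho')=\langle\varphi,H^\natural\varphi\rangle .
\]
In particular, $\lambda(H^\natural)\le\mathcal E(\rho,\rho')$.

Let $s,R$ be given by Lemma \ref{lem.rank} for $\eps$ and width $q^2$, and let
$n>2s$. Pair $B_j$ with $B_{n+1-j}$ for $1\le j\le s$. Then $H^\natural/2$ is a
wire of length $s$ and width $q^2$, with couplings $(g_j+g_{n-j})/2$ and with end
spaces $P$ and $M:=B_{s+1}\otimes\dots\otimes B_{n-s}$. Hence we can choose
$\varphi$ so that
\[
\mathcal E(\varrho,\varrho')\le\mathcal E(\rho,\rho')+2\eps,\qquad
\operatorname{rank}\varrho_M\le R .
\]

\emph{Step 2: recovery.} Put $U:=A\otimes B_1\otimes\dots\otimes B_s$. The mutual
information $I(U:M)_\varrho$ is at most twice the entropy of $\varrho_M$, hence at
most $2\ln R$. By the chain rule there is $x\in[s+1,n-s]$ such that, with
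$Z:=B_{s+1}\otimes\dots\otimes B_{x-1}$,
\[
I(U:B_x|Z)_\varrho\le\frac{2\ln R}{n-2s}=:\frac{\eta_n^2}4 .
\]
Let $\Lambda$ be given by {\bf(FR)}, and apply it to the marginal of $\varrho'$ on
$Z\otimes B_x\otimes\dots\otimes B_n\otimes C$. The result is a state $\sigma$ on
$A\otimes B\otimes C$. It equals $\varrho'$ on $B_x\otimes\dots\otimes C$. Since
$\varrho_B=\varrho'_B$, it is $\eta_n$-close to $\varrho$ on
$U\otimes Z\otimes B_x$.

Write $H=\tilde X+g_{x-1}+\tilde Y$, where $\tilde X$ acts on $U\otimes Z$ and
$\tilde Y$ on the remaining factors. For $t\ge9$ put
$\tilde X^t:=\min(\tilde X,\lambda(\tilde X)+t)$. The spectrum of
$\tilde X^t+g_{x-1}$ lies in an interval of length $t+2$. By Lemma
\ref{lem.trunc}, and because $\tilde X^t\le\tilde X$,
\[
\lambda(H)\le\sigma(\tilde X^t+g_{x-1}+\tilde Y)+\frac8{\sqrt t}
\le\mathcal E(\varrho,\varrho')+t\eta_n+\frac8{\sqrt t}.
\]
Fix $t$ with $8/\sqrt t\le\eps$. For all $n$ with $t\eta_n\le\eps$ we obtain
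$\lambda(H)\le\mathcal E(\rho,\rho')+4\eps$.

\emph{Step 3: unequal marginals.} Let $\rho_B-\rho'_B=\nu_+-\nu_-$ be the Jordan
decomposition, so that $c:=\tr\nu_\pm\le\delta/2$. Let $\alpha,\beta$ be ground
states of $X,Y$. The states
\[
\frac{\rho+\alpha\otimes\nu_-}{1+c},\qquad\frac{\rho'+\nu_+\otimes\beta}{1+c}
\]
agree on $B$. Passing to them does not increase the expectations of $X$ and $Y$,
and changes that of each $g_j$ by at most $\delta$. It suffices to take
$\delta=\eps/(n+1)$.
\end{proof}

\section{Duality and gluing of states}\label{sec.dual}

We return to the infinite chain. An \emph{ensemble} is a finite family
$(\rho_i)$ of positive functionals on $\A$ whose sum is a state. For a positive
multiple $\ell$ of $r$, we put
\[
\A^-:=\A_{(-\infty,-\ell+r)},\qquad \A^+:=\A_{[\ell,\infty)},\qquad
W:=[-\ell,\ell+r).
\]
Thus $h_x\in\A^-$ for $x<-\ell$, $h_x\in\A^+$ for $x\ge\ell$, and
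$H_{-\ell,\ell}\in\A_W$. We write $\|\cdot\|_W$ for the norm of the restriction of
a functional to $\A_W$.

\begin{theorem}\label{thm.glue}
For every $\eps>0$ there are $\ell$ and $\delta>0$ with the following property.
Let $(\rho_i)_{i\in I}$ and $(\rho'_j)_{j\in J}$ be ensembles whose sums
$\rho,\rho'$ satisfy $\|\rho-\rho'\|_W\le\delta$. Then there is an ensemble
$(\sigma_{ij})$ such that
\begin{gather}
\sum_j\sigma_{ij}=\rho_i\ \text{ on }\A^-,\qquad
\sum_i\sigma_{ij}=\rho'_j\ \text{ on }\A^+,\label{marg}\\
\sum_{i,j}\sigma_{ij}(H_{-\ell,\ell})\le\rho(H_{-\ell,0})+\rho'(H_{0,\ell})+\eps .
\label{cost}
\end{gather}
\end{theorem}

\begin{proof}
Denote the right-hand side of \eqref{cost} by $c$. For families of self-adjoint
local observables $X_i\in\A^-$, $Y_j\in\A^+$ and an ensemble
$\sigma=(\sigma_{ij})$, set
\[
\Phi(\sigma;X,Y):=\sum_{i,j}\sigma_{ij}(X_i+H_{-\ell,\ell}+Y_j)
-\sum_i\rho_i(X_i)-\sum_j\rho'_j(Y_j).
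\]
We claim that $\min_\sigma\Phi(\sigma;X,Y)\le c$ for all $X,Y$, if $\ell$ and
$\delta$ are suitably chosen.

Divide $W$ into blocks of $r$ sites, and let $B$ consist of all the blocks but
the first and the last. For $L$ large, let $A$ be $\C^I$ tensored with the sites
in $[-L,-\ell+r)$, and let $C$ be $\C^J$ tensored with the sites in $[\ell,L]$.
By {\bf(N)}, the operator $\bigoplus_iX_i+H_{-\ell,\ell}+\bigoplus_jY_j$ is a wire
of length $2\ell/r-1$ and width $d^r$. Its ground state energy is
\[
\min_{i,j}\lambda(X_i+H_{-\ell,\ell}+Y_j)
=\min_\sigma\sum_{i,j}\sigma_{ij}(X_i+H_{-\ell,\ell}+Y_j).
\]
Apply Proposition \ref{prop.wire}, with $\eps/2$, to the states
$\bigoplus_i\rho_i$ and $\bigoplus_j\rho'_j$. Replacing $\rho$ by $\rho'$ on
$H_{0,\ell-r}$ costs at most $\ell\delta$, so the claim follows for $\ell$ large
and $\delta$ small.

The ensembles indexed by $I\times J$ form a compact convex set, and $\Phi$ is
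continuous and affine in $\sigma$ and in $(X,Y)$. By the minimax theorem
\cite{Si}, some $\sigma$ satisfies $\Phi(\sigma;X,Y)\le c$ for all $X,Y$. As
$(X,Y)$ ranges over a linear space, the linear part of $\Phi(\sigma;\cdot)$ must
vanish. This is \eqref{marg}, and the choice $X=Y=0$ gives \eqref{cost}.
\end{proof}

We say that $(\sigma_{ij})$ is obtained by \emph{gluing} the two ensembles. From
now on, $\ell$ and $\delta$ always denote the constants associated with $\eps$.

\begin{definition}
A \emph{segment} is an ensemble $(\rho_i)$ together with positive integers
$n_i$. Its \emph{length} is $\min_in_i$, its \emph{left end} is $\sum_i\rho_i$,
its \emph{right end} is $\sum_i\rho_i^{n_i}$, and its \emph{energy} is
$\sum_i\rho_i(H_{0,n_i})$.

For states $\alpha,\beta$, the \emph{domain wall energy}
$D(\alpha,\beta)\in[-1,\infty]$ is the infimum of the lower limits of the
energies, over all sequences of segments whose lengths tend to infinity and whose
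left and right ends tend to $\alpha$ and $\beta$.

We define $D_K(\beta)$ in the same way, adding $\sum_i\rho_i(K)$ to the energy and
dropping the condition on the left end. To define $D'_{K'}(\alpha)$, we add
$\sum_i\rho_i^{n_i}(K')$ and drop the condition on the right end.
\end{definition}

\begin{lemma}\label{lem.D}
The following hold.
\begin{itemize}
\item[(a)] An invariant state that appears as an argument of a finite value of
$D$, $D_K$ or $D'_{K'}$ belongs to $\G$.
\item[(b)] $D(\alpha,\beta)+D(\beta,\alpha)\ge0$ for all $\alpha,\beta$, and
$D(\omega,\omega)=0$ for $\omega\in\G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{basic}, a segment of length greater than $k$ with right end
$\beta'$ has energy at least $\beta'(H_{-k,0})-1$. If the right ends tend to an
invariant state $\beta$ and the energies stay bounded, then $k\beta(h)$ is bounded
above uniformly in $k$. Hence $\beta(h)=0$. Left ends are treated likewise.

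(b) Let $(\rho_i,n_i)$ and $(\rho'_j,n'_j)$ be segments of length at least
$2\ell$. Suppose that the right end of the first is $\delta$-close on $W$ to the
left end of the second. Gluing $(\rho_i^{n_i})$ and $(\rho'_j)$ gives a segment
$(\sigma_{ij}^{-n_i},n_i+n'_j)$. By \eqref{marg} and \eqref{cost}, its energy
exceeds the sum of the two energies by at most $\eps$, and its right end agrees
on $W$ with that of the second segment.

Assume that both terms in (b) are finite. Choose segments of length at least
$2\ell$ that realize them up to $\eps$, with ends $\delta/2$-close on $W$ to the
prescribed states. Join $k$ copies of each, alternately. By \eqref{basic},
\[
-1\le k\big(D(\alpha,\beta)+D(\beta,\alpha)+4\eps\big).
\]
Let $k\to\infty$ and then $\eps\to0$. Finally, the segments $(\omega,n)$ show that
$D(\omega,\omega)\le0$.
\end{proof}

\section{Asymptotic analysis}\label{sec.asy}

\subsection{Almost periodicity}
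Put
\[
X_n:=\tau_{-n}K+H_{-n,0},\qquad Y_m:=H_{0,m}+\tau_mK',
\]
so that $E_{n+m}=\lambda(X_n+Y_m)$. Given $\eps$, choose $n_0\ge\ell$ such that
$\tau_{-n}K\in\A^-$ and $\tau_nK'\in\A^+$ for $n\ge n_0$. Let two ensembles be as
in Theorem \ref{thm.glue}, and let $n_i,m_j\ge n_0$. Then
\begin{equation}\label{paste}
\min_{i,j}E_{n_i+m_j}\le\sum_{i,j}\sigma_{ij}(X_{n_i}+Y_{m_j})
\le\sum_i\rho_i(X_{n_i})+\sum_j\rho'_j(Y_{m_j})+\eps .
\end{equation}

\begin{proposition}\label{prop.ap}
There is an almost periodic $b:\Z\to\R$ with $E_N-b(N)\to0$.
\end{proposition}

\begin{proof}
Partition the states of $\A_W$ into finitely many nonempty sets $\mathcal S_j$ of
diameter at most $\delta$. Let $F_n(j)$ and $G_m(j)$ be the infima of $\rho(X_n)$
and $\rho(Y_m)$ over the states $\rho$ whose restriction to $\A_W$ lies in
$\mathcal S_j$. These numbers are bounded uniformly in $n$ and $m$. The lower
bound comes from \eqref{basic}. For the upper bound, tensor an element of
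$\mathcal S_j$ with the restriction of some $\omega\in\G$ to $\Z\setminus W$.

For $n,m\ge n_0$ we have
\[
0\le E_{n+m}-\min_j\big(F_n(j)+G_m(j)\big)\le\eps .
\]
The first inequality follows by testing with a ground state of $X_n+Y_m$, and the
second from \eqref{paste}. Therefore
\[
\sup_{m\ge n_0}|E_{n+m}-E_{n'+m}|\le\max_j|F_n(j)-F_{n'}(j)|+\eps
\qquad\text{for }n,n'\ge n_0 .
\]
The vectors $F_n$ lie in a bounded subset of a finite-dimensional space. So the
translates of $(E_N)$ are covered by finitely many balls of radius $2\eps$ in
$\ell^\infty$, and {\bf(AP)} applies.
\end{proof}

\subsection{The frequencies}
Let $\rho_N$ be a state attaining the minimum $E_N$. Every limit point of
$N^{-1}\sum_{x=0}^{N-1}\rho_N^x$ is invariant, and it belongs to $\G$ because
$\rho_N(H_{0,N})$ is bounded.

\begin{lemma}\label{lem.bragg}
If $\theta$ is not an ordering wave number, then, for every local $a$,
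\[
\frac1N\sum_{x=0}^{N-1}\mathrm e^{i\theta x}\rho_N^x(a)\to0\qquad\text{as }N\to\infty .
\]
\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the upper limit $c$ of the modulus, and along
which $N^{-1}\sum_x\rho_N^x\to\omega\in\G$. Replacing $a$ by $a_{\theta,n}$ changes
the average by $O(n/N)$. The Cauchy--Schwarz inequality then gives
$c^2\le\omega(a_{\theta,n}^*a_{\theta,n})$ for every $n$. Hence $c=0$.
\end{proof}

\begin{proposition}\label{prop.freq}
The frequencies of $b$ lie in the group $\Gamma$ generated by the ordering wave
numbers.
\end{proposition}

\begin{proof}
Extend $b$ continuously to the Bohr compactification $\mathfrak B$ of $\Z$, and let
$\chi_\theta$ be the character of $\mathfrak B$ that extends
$x\mapsto\mathrm e^{i\theta x}$. Fix $t\in\mathfrak B$ with $\chi_\theta(t)=1$ for all
$\theta\in\Gamma$. We shall prove that
\begin{equation}\label{concave}
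b(u+t)+b(u-t)\le2b(u)\qquad\text{for all }u\in\mathfrak B .
\end{equation}
Then $k\mapsto b(u+kt)$ is concave and bounded on $\Z$, hence constant. Thus $b$ is
invariant under the annihilator of $\Gamma$, and the assertion follows by
Pontryagin duality.

Given $\eps$, enlarge $n_0$ so that $|E_n-b(n)|\le\eps$ for $n\ge n_0$. Choose a
symmetric open neighborhood $O$ of $0$ in $\mathfrak B$ such that translations by
elements of $O+O+O$ change $b$ by at most $\eps$. Let $\zeta\ge0$ be continuous,
supported in $O$, and of Haar integral $1$. Let $N\to\infty$ through integers in
$u+O$. Let $p$ and $p'$ be the probability vectors on $[n_0,N-n_0]$ proportional to
$\zeta(x)$ and to $\zeta(x-t)$. Both normalizing sums are $N+o(N)$.

The function $\zeta-\zeta(\cdot-t)$ is a uniform limit of linear combinations of
characters $\chi_\theta$ with $\chi_\theta(t)\ne1$. Such $\theta$ are not in
$\Gamma$. Hence Lemma \ref{lem.bragg} shows that, for large $N$,
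\[
\Big\|\sum_xp_x\rho_N^x-\sum_xp'_x\rho_N^x\Big\|_W\le\delta .
\]
Apply \eqref{paste} to the nonzero members of $(p'_x\rho_N^x)$, with the
observables $X_x$, and of $(p_y\rho_N^y)$, with the observables $Y_{N-y}$. All the
lengths $x+N-y$ that occur belong to $u+t+O+O+O$. Therefore
\[
b(u+t)-2\eps\le\sum_xp'_x\rho_N^x(X_x)+\sum_xp_x\rho_N^x(Y_{N-x})+\eps .
\]
Exchanging $p$ and $p'$ gives the corresponding bound for $b(u-t)$. Add the two
bounds and use $\rho_N^x(X_x+Y_{N-x})=E_N\le b(u)+2\eps$. We obtain
\eqref{concave} up to $10\eps$, and $\eps$ is arbitrary.
\end{proof}

This completes the proof of Theorem \ref{main1}(i).

\subsection{Smooth boundaries}
A \emph{profile} is a summable sequence $w:\Z\to[0,1]$ with $w_0=1$, nondecreasing
for $x\le0$ and nonincreasing for $x\ge0$. The positive and negative parts of
$w_x-w_{x-1}$ are probability vectors $p^-$ on $\{x\le0\}$ and $p^+$ on
$\{x\ge1\}$, respectively. We have
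\begin{equation}\label{layer}
H[w]=\sum_{m,n}p^-_mp^+_nH_{m,n}.
\end{equation}
Put
\[
\eta(w):=\Var(p^-)+\Var(p^+)=\sum_x|w_{x+1}-2w_x+w_{x-1}|.
\]

\begin{theorem}\label{thm.smooth}
As $\eta(w)\to0$ among profiles,
\[
\lambda(H[w])\to-\kappa,\qquad\text{where}\quad
\kappa:=-\inf_{\alpha,\beta\in\G}D(\alpha,\beta)\in[0,1].
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} Take a sequence of profiles with $\eta=\eta(w)\to0$ along which
$\lambda(H[w])$ converges, and let $\rho$ be a ground state of $H[w]$. In
\eqref{layer}, discard the pairs with $n\le\eta^{-1/2}$, and all but finitely many
of the others. Since $p_n^+\le\eta$, the discarded weight can be made to tend to
zero. After normalization, the remaining family $(p_m^-p_n^+\rho^m,\,n-m)$ is a
segment whose length tends to infinity. Its energy is at most
$\lambda(H[w])+o(1)$, because $\rho(H_{m,n})\ge-1$ for every discarded pair.

The ends of this segment are within $o(1)$ in norm of $\sum_mp^-_m\rho^m$ and
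$\sum_np_n^+\rho^n$. A unit translation moves these two states by at most $\eta$ in
norm. Along a subsequence, the ends therefore converge to invariant states
$\alpha,\beta$ with $D(\alpha,\beta)\le\lim\lambda(H[w])$. They belong to $\G$ by
Lemma \ref{lem.D}(a).

\emph{Upper bound.} Fix $\eps$ and $\alpha,\beta\in\G$ with
$D(\alpha,\beta)<\infty$. Take a segment $(\rho_i,n_i)$ of length at least $2\ell$
and energy at most $D(\alpha,\beta)+\eps$, whose ends are $\delta$-close on $W$ to
$\alpha$ and $\beta$.

Glue $(\rho_i^{n_i})$, on the left, with the single state $\beta$, on the right,
and translate the $i$-th member back by $n_i$. The resulting $\sigma_i'$ agrees
with $\rho_i$ on the sites to the left of $n_i-\ell+r$, and in particular on $W$.
So we can glue the single state $\alpha$, on the left, with $(\sigma_i')$, on the
right. Since $\alpha(h)=\beta(h)=0$, the resulting ensemble $(\sigma_i)$ satisfies
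\begin{gather*}
\sum_i\sigma_i(H_{-\ell,n_i+\ell})\le D(\alpha,\beta)+3\eps,\\
\sum_i\sigma_i(h_x)=0\quad(x<-\ell),\qquad
\sum_i\sigma_i(h_{n_i+x})=0\quad(x\ge\ell).
\end{gather*}
This ensemble does not depend on the profile.

Given a profile $w$, define $w^i$ by inserting a plateau:
\[
w^i_x:=\begin{cases}
w_{x+\ell}&\text{if }x<-\ell,\\
1&\text{if }-\ell\le x<n_i+\ell,\\
w_{x-n_i-\ell}&\text{if }x\ge n_i+\ell .
\end{cases}
\]
The relations above give $\sum_i\sigma_i(H[w^i])\le D(\alpha,\beta)+3\eps$.
Moreover $w^i\ge w$ and $\Var(w^i-w)\le(n_i+\ell)\eta(w)$. By \eqref{basic},
$H[w]\le H[w^i]+(n_i+\ell)\eta(w)$ as operators. Hence
\[
\lambda(H[w])\le\sum_i\sigma_i(H[w])
\le D(\alpha,\beta)+3\eps+\eta(w)\max_i(n_i+\ell).
\]
Let $\eta(w)\to0$, then $\eps\to0$, and take the infimum over $\alpha,\beta$.
\end{proof}

Let $f$ be as in Theorem \ref{main1}(iii). The sequence $f(x/N)$ becomes a profile
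after a translation and a multiplication by a factor tending to $1$. The sum of the
moduli of its second differences is at most $\|f'(\cdot+1/N)-f'\|_{L^1}$, which
tends to zero. So Theorem \ref{thm.smooth} applies. If $\G=\{\omega\}$, then
$\kappa=-D(\omega,\omega)=0$ by Lemma \ref{lem.D}(b). This proves Theorem
\ref{main1}(iii).

\subsection{Edge energies}
The next result contains Theorem \ref{main1}(ii).

\begin{theorem}
The limits $\ed(K)$ and $\ed'(K')$ exist, and
\[
\ed(K)=\inf_\G D_K,\qquad\ed'(K')=\inf_\G D'_{K'},\qquad
\inf b=\inf_\G\,(D_K+D'_{K'}).
\]
\end{theorem}

\begin{proof}
Let $p_n:=(1-\gamma)\gamma^{n-1}$ for $n\ge1$, and $p_n:=0$ otherwise. Then
$\Var(p)=2(1-\gamma)$ and
\[
K+\sum_{x\ge0}\gamma^xh_x=\sum_np_n(K+H_{0,n}).
\]
The lower bound in the proof of Theorem \ref{thm.smooth}, with $m=0$ throughout,
shows that the lower limit of the ground state energy is at least $\inf_\G D_K$.

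For the upper bound, take $\beta\in\G$ and a segment of length at least $n_0$ that
realizes $D_K(\beta)$ up to $\eps$, with right end $\delta$-close to $\beta$ on
$W$. Perform only the first gluing, which gives $(\sigma_i')$. Let $w_x:=\gamma^x$
and $w^i_x:=\min(1,\gamma^{x-n_i-\ell})$ for $x\ge0$, both extended by zero. Then
\[
\sum_i\sigma_i'(K+H[w^i])\le D_K(\beta)+2\eps .
\]
Also $w^i\ge w$ and $\Var(w^i-w)\le(n_i+\ell)\Var(p)$, so we conclude as before.
The formula for $\ed'$ is obtained by exchanging left and right.

Since $b$ is almost periodic, $\inf b=\liminf E_N$. Let $\omega\in\G$. Applying
\eqref{paste} to arbitrarily long segments that nearly realize $D_K(\omega)$ and
$D'_{K'}(\omega)$, we get $\liminf E_N\le D_K(\omega)+D'_{K'}(\omega)$.

Conversely, let $N\to\infty$ along a sequence realizing the lower limit. Let $x$
range over the $k_N$ integers in $[\sqrt N,N-\sqrt N]$, and consider the segments
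$(\rho_N/k_N,\,x)_x$ and $(\rho_N^x/k_N,\,N-x)_x$. Their energies, including $K$
and $K'$ respectively, add up to $E_N$. The right end of the first is the left end
of the second, and a subsequence of these states converges to some $\omega\in\G$.
Thus $D_K(\omega)+D'_{K'}(\omega)\le\liminf E_N$.
\end{proof}

\section{Applications}\label{sec.app}

\subsection{Uniqueness, and two classical chains}
The elements of $\G$ are ground states of the infinite system in the usual local
sense \cite[Section 6.2.7]{BR}. If there is only one such ground state, it is pure
and hence clustering \cite[Section 2.6]{BR}. Then $\G$ is a singleton and $0$ is
the only ordering wave number, so all the conclusions of Theorem \ref{main1} apply.

\begin{remark}\label{rem.ex}
The hypotheses in Theorem \ref{main1} cannot be dropped. Let $d=2$, and let
$n_x\in\{0,1\}$ be the occupation number. In both examples $e=0$.

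If $h=1-(n_0-n_1)^2$ and $K=K'=n_0$, then $E_N=0$ for even $N$ and $E_N=1$ for odd
$N$. Here $\G$ is a singleton, but $\pi$ is an ordering wave number.

If $h=(n_0-n_1)^2+c(n_0-n_1)$ with $c>1$, then a single wall from $0$ to $1$ at the
top of a profile has energy $1-c$. Hence $\kappa\ge c-1>0$, and no smooth boundary
of the kind considered here removes the term of order one.

We do not know whether $b$ can fail to be periodic.
\end{remark}

\subsection{Reflection positive chains}
We now assume that
\begin{itemize}
\item[\bf(RP)] $r=1$ and $h=-\sum_aT_a\otimes\overline{T_a}$ for finitely many
matrices $T_a$,
\end{itemize}
where the bar is entrywise conjugation. Then $h$ is unchanged when the two sites
are exchanged and all entries are conjugated.

We recall the ground state form of reflection positivity \cite{KLS}. Cut a finite
chain in two, and let $\psi=\sum_ks_k\,u_k\otimes v_k$ be the Schmidt decomposition
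of a unit vector. Put
\[
\psi^-:=\sum_ks_k\,u_k\otimes\bar u_k,\qquad
\psi^+:=\sum_ks_k\,\bar v_k\otimes v_k,
\]
with the order of the sites reversed in the conjugated factors. Thus $\psi^-$
agrees with $\psi$ on the left part and with its mirror image on the right, and
symmetrically for $\psi^+$. For operators $T,T'$ on the two parts, write
$T_{jk}=\langle u_j,Tu_k\rangle$ and $T'_{jk}=\langle v_j,T'v_k\rangle$. Then
\begin{equation}\label{rp}
|\langle T\otimes T'\rangle_\psi|=\Big|\sum_{j,k}s_js_kT_{jk}T'_{jk}\Big|
\le\tfrac12\Big(\langle T\otimes\overline T\rangle_{\psi^-}
+\langle\overline{T'}\otimes T'\rangle_{\psi^+}\Big).
\end{equation}
In particular, the bond across the cut satisfies
$\langle h\rangle_{\psi^-}+\langle h\rangle_{\psi^+}\le2\langle h\rangle_\psi$. This
inequality is preserved by the normalization {\bf(N)}.

\begin{proposition}\label{prop.two}
Under {\bf(RP)}, the function $b$ has period $2$, for all $K,K'$.
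\end{proposition}

\begin{proof}
Normalize $h$ as in {\bf(N)}. Fix $\eps$ and $k\ge2\ell+1$. Let $\psi$ be a ground
vector for $E_N$, on an interval containing all the supports. Let $\psi_x^\pm$ be
the mirror vectors for the cut between $x$ and $x+1$, extended arbitrarily to
states on $\A$. Put
\[
c_x:=\langle h_x\rangle_\psi,\qquad c_x^\pm:=\langle h_x\rangle_{\psi_x^\pm},
\qquad\text{so that}\quad c_x^-+c_x^+\le2c_x .
\]

Take $y\in[n_0,N-n_0-k-1]$ and $x:=y+k$. Consider $\psi_x^-$ and the translate of
$\psi_y^+$ by $2k$ sites to the right. On the sites $x+1,\dots,x+k$, both states
equal the mirror image of the restriction of $\psi$ to $y+1,\dots,x$. These sites
contain a translate of $W$. Apply \eqref{paste} there, with the first state on the
left and the second on the right. This gives
\[
E_{N+2k}\le E_N+c_x^-+c_y^++2\sum_{y<j<x}c_j+\eps .
\]
Now average over $y$. The numbers $c_j,c_j^\pm$ and the sum $\sum_{j=0}^{N-1}c_j$
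are bounded uniformly in $N$. Hence
\[
E_{N+2k}\le E_N+\eps+O(1/N)\qquad\text{as }N\to\infty .
\]

The supremum of an almost periodic sequence equals its upper limit at $+\infty$.
Using this in the variable $N$, we get $b(N+2k)\le b(N)+\eps$ for all $N\in\Z$ and
$k\ge2\ell+1$. Using it in the variable $k$, we get the same for all $k\in\Z$.
Since $\eps$ is arbitrary, $b(N+2)=b(N)$.
\end{proof}

In the next statement, $h$ is as in {\bf(RP)} and is not normalized.

\begin{proposition}\label{prop.ssd}
For every finitely supported $z:\Z\to[0,\infty)$,
\[
\frac e2\sum_x(z_{x+1}-z_x)^2
\le\lambda\Big(\sum_xz_xz_{x+1}h_x\Big)-e\sum_xz_xz_{x+1}\le0 .
\]
\end{proposition}

\begin{proof}
The upper bound follows by testing with an element of $\G$. For the lower bound we
use the chessboard argument of \cite{FILS}. For $z:\Z/2L\Z\to[0,\infty)$, let
$F(z)$ be the ground state energy of $\sum_xz_xz_{x+1}h_x$ on the ring. Put
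\[
e_L:=\frac{F(1,\dots,1)}{2L},\qquad\Psi(z):=F(z)-e_L\sum_xz_x^2 .
\]
The function $\Psi$ is invariant under rotations and vanishes on constant
sequences. Cut the ring into two halves, and apply \eqref{rp} to the terms of the
two cut bonds, including each factor $z_x$ in the operator at site $x$. We obtain
\[
2\Psi(z)\ge\Psi(z_1,\dots,z_L,z_L,\dots,z_1)
+\Psi(z_{2L},\dots,z_{L+1},z_{L+1},\dots,z_{2L}).
\]
Minimize $\Psi$ over the sequences with values in a fixed finite set. Both
reflections of a minimizer are again minimizers. Reflecting at the end of a run of
$j$ equal entries produces a run of at least $\min(2j,2L)$ equal entries. So some
constant sequence is a minimizer, and $\Psi\ge0$.

Place the given $z$ on a large ring and let $L\to\infty$. Since $e_L\to e$, we get
$\lambda(\sum_xz_xz_{x+1}h_x)\ge e\sum_xz_x^2$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
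Rotate the spins on the odd sites by $\pi$ about the second axis. In the standard
basis, $S^1,S^3$ are real and $S^2$ is imaginary. So $h$ takes the form {\bf(RP)},
with the matrices $S^1$, $S^2$ and $\sqrt\Delta\,S^3$. The rotation does not change
$e$, and the rotated boundary terms depend only on the parity of $N$. The first
assertion thus follows from Propositions \ref{prop.ap} and \ref{prop.two}.

Next, let $z_x:=\sin(\pi(x-\frac12)/N)$ for $1\le x\le N$, and $z_x:=0$ otherwise.
Then
\[
z_xz_{x+1}=\sin^2(\pi x/N)-\sin^2(\pi/2N)\qquad\text{for }1\le x\le N-1,
\]
and all other products vanish. These weights differ from the sine-square weights by
$O(1/N)$ in $\ell^1$. Moreover $\sum_x(z_{x+1}-z_x)^2=O(1/N)$. Proposition
\ref{prop.ssd} gives the asserted expansion, and Theorem \ref{main1}(iii) then
gives $\kappa=0$.
\end{proof}

\appendix
\section{Two lemmas on vectors of low energy}

Both lemmas adapt arguments of \cite{AKLV}. No spectral gap is assumed, and we
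control energies instead of overlaps. For a self-adjoint matrix $X$ we write
$X^t:=\min(X,\lambda(X)+t)$.

\begin{lemma}\label{lem.trunc}
Let $H=X+V+Y$ on a finite-dimensional space $\mathcal K_1\otimes\mathcal K_2$, where
the terms are self-adjoint, $X$ acts on $\mathcal K_1$, $Y$ acts on $\mathcal K_2$,
and $\|V\|\le1$. Let $t\ge9$ and $H^t:=X^t+V+Y$. There is a projection $\Pi$ on
$\mathcal K_1$ such that, for every unit vector $\varphi$ with
$\langle H^t\rangle_\varphi\le\lambda(H^t)+1$, the vector
$\varphi':=\Pi\varphi/\|\Pi\varphi\|$ is well defined and
\[
\langle H\rangle_{\varphi'}\le\langle H^t\rangle_\varphi+8/\sqrt t .
\]
In particular, $\lambda(H)\le\lambda(H^t)+8/\sqrt t$.
\end{lemma}

\begin{proof}
We may assume $\lambda(X)=\lambda(Y)=0$, so that $\lambda(H^t)\le1$. Then
$G:=X^t+Y\ge0$ and $\langle G\rangle_\varphi\le3$. Let $\Pi$ be the spectral
projection of $X$ for $[0,t]$, and put $c:=\|(1-\Pi)\varphi\|^2$. Since
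$G\ge t(1-\Pi)$, we have $c\le3/t\le1/3$. As $\Pi$ commutes with $G$ and
$G\Pi=(X+Y)\Pi$,
\[
\langle X+Y\rangle_{\varphi'}\le\frac{\langle G\rangle_\varphi}{1-c}
\le\langle G\rangle_\varphi+\frac{9c}2 .
\]
The states of $\varphi$ and $\varphi'$ are at trace distance $2\sqrt c$, which bounds
the change in $\langle V\rangle$. Finally, $9c/2+2\sqrt c\le8/\sqrt t$.
\end{proof}

\begin{lemma}\label{lem.rank}
For all $\eps\in(0,1)$ and $q$ there are $s$ and $R$ with the following property.
Every wire $H$ of length $s$ and width $q$ admits a unit vector of energy at most
$\lambda(H)+\eps$ whose Schmidt rank between $C$ and the other factors is at most
$R$.
\end{lemma}

\begin{proof}
Let $s\ge9$, $m:=s^2$ and $H':=X^s+g_0+\dots+g_s+Y^s$. Put
$\lambda':=\lambda(H')\le\lambda(H)$. The spectrum of $H'$ lies in
$[\lambda',\lambda'+5s]$. A rescaled Chebyshev polynomial $p$ of degree $m$ satisfies
\[
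p(\lambda')=1,\qquad
|p|\le\vartheta:=2\exp\big(-2m\sqrt{\eps/(20s)}\,\big)
\quad\text{on }[\lambda'+\eps/4,\lambda'+5s].
\]

We claim that the operator Schmidt rank of $p(H')$ between $C$ and the rest is at
most
\[
R:=(m+1)^{4s+4}q^{4s}.
\]
This is the interpolation argument of \cite[Lemma 4.2]{AKLV}. For $k\le m$, the
power $(H')^k$ is the sum of the coefficients $Q_{k,f}$ of the monomials
$z_0^{f_0}\cdots z_s^{f_s}$ in $(X^s+\sum_jz_jg_j+Y^s)^k$. There are at most
$(m+1)^{s+2}$ pairs $(k,f)$, and for each of them some $f_j$ is at most $s$.

Give numerical values to the variables other than $z_j$. The operator in parentheses
becomes $G_-+z_jg_j+G_+$, where $G_-$ and $G_+$ act on opposite sides of the cut
between $B_j$ and $B_{j+1}$, and so commute. The coefficient of $z_j^{f_j}$ in its
$k$-th power is a linear combination of at most $(m+1)^{2s+2}$ words
\[
G_-^{a_0}G_+^{b_0}\,g_j\,G_-^{a_1}G_+^{b_1}\,g_j\cdots
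\]
with $f_j$ letters $g_j$. Each word has rank at most $q^{2s}$ across this cut, hence
at most $q^{4s}$ across the last cut. By Lagrange interpolation in the other $s$
variables, $Q_{k,f}$ is a linear combination of $(m+1)^s$ such coefficients. This
proves the claim.

Let $\Omega$ be a unit ground vector of $H'$, and let $\mu$ be its largest Schmidt
coefficient across the last cut. Choose a unit product vector $\chi$ with
$\langle\Omega,\chi\rangle=\mu$. The vector $\xi:=p(H')\chi$ has Schmidt rank at most
$R$. Expanding it in its Schmidt basis, we find
\[
\mu=\langle\Omega,\xi\rangle\le\mu\sqrt R\,\|\xi\|,
\]
that is, $\|\xi\|^2\ge1/R$. Consequently
\[
\frac{\langle\xi,(H'-\lambda')\xi\rangle}{\|\xi\|^2}\le\frac\eps4+5s\vartheta^2R .
\]
Now $\ln R=O(s\ln s)$, while $\ln(1/\vartheta)$ is of order $s^{3/2}$. Fix $s$ so
large that the right-hand side is at most $\eps/2$ and $16/\sqrt s\le\eps/2$. Apply
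Lemma \ref{lem.trunc} twice to $\xi/\|\xi\|$, to restore first $X$ and then $Y$. Its
hypothesis holds both times, because $\lambda'$ is a lower bound for the Hamiltonians
involved and the energy stays below $\lambda'+\eps$. The two projections act on $A$
and on $C$, so they do not increase the Schmidt rank.
\end{proof}

\end{document}
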